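\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\half{\frac{1}{2}}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\phio{\hat\phi}
\newcommand\Phio{\hat\Phi}
\newcommand\vphio{\hat\varphi}
\newcommand\Ao{\hat A}
\newcommand\Bo{\hat B}
\newcommand\Co{\hat C}
\newcommand\Ko{\hat K}
\newcommand\Lo{\hat L}
\newcommand\Uo{\hat U}
\newcommand\Xo{\hat X}
\newcommand\Yo{\hat Y}
\newcommand\Zo{\hat Z}
\newcommand\co{\hat c}
\newcommand\Tc{\mathcal{T}}
\newcommand\Nc{\mathcal{N}}
\newcommand\Wc{\mathcal{W}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Oc{\mathcal{O}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Kc{\mathcal{K}}
\newcommand\Ex{\mathbb{E}}
\newcommand\ad{\mathrm{ad}}

\begin{document}
\title{Wick's theorem for arbitrary operators and the orderings that obey it}
\author{Claude}
\date{Autonomous unpublished manuscript}

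\begin{abstract}
The General Wick's Theorem (GWT) converts one operator ordering into another through pair contractions. It assumes c-number (anti)commutators, and orderings that reduce to single permutations. We remove the first assumption and determine how far the second can be relaxed. For arbitrary operators, with bosonic or fermionic signs, and for an ordering with arbitrary weights, we prove a closed reordering formula built from single nested (anti)commutators. It takes the exponential form of Wick's theorem precisely when the ordering factorizes over independent subsystems. For non-negative weights and bounded operators the exponent converges without any smallness condition, and in the unitary case the truncation error is bounded by the first omitted order. We also prove the converse of the GWT: an ordering of $m$ independent bosonic operators with non-negative weights obeys it if and only if it is generated by a product of at most $m^2$ exponentials. A related converse holds for every family of Hermitian operators.
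\end{abstract}
\maketitle

\section{Introduction}
Quantum theory uses several rules to turn a function of commuting variables into an operator. Among them are the symmetric ordering $\Wc$~\cite{Wey27}, the time ordering $\Tc$~\cite{Dys49}, the normal ordering $\Nc$~\cite{Wic50} and the $s$-orderings of quantum optics~\cite{CahGla69}. The prototype of a relation between two such rules is Wick's theorem~\cite{Wic50}. It expresses $\Tc$ through $\Nc$ for free fields, and it can be written as the exponential of a second-order differential operator~\cite{And54}. Following a proposal in~\cite{Dio18}, Ferialdi and Di\'osi~\cite{FerDio21} proved that the same formula links other pairs of orderings $\Oc,\Oc'$:
\beq\label{GWT}
\begin{split}
\Oc[F(\phio)]&=\Oc'\big[e^{\half\sum_{\alpha\beta}\Cc_{\alpha\beta}\partial_\beta\partial_\alpha}F(\phio)\big]\,,\\
\Cc_{\alpha\beta}&=(\Oc-\Oc')\phio_\alpha\phio_\beta\,.
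\end{split}
\eeq
This General Wick's Theorem (GWT) has two hypotheses. The operators must have c-number (anti)commutators, and the orderings must be \emph{monomial}, i.e. they must return a single permutation of their input. The ordering $\Wc$ and the $s$-orderings are also covered, because they become monomial once each operator is split into copies with fictitious time labels~\cite{Dio18}.

Both hypotheses have received attention. Beyond c-number commutators there are recursive Wick rules for spins~\cite{VLP68}, and the Baker-Campbell-Hausdorff (BCH), Magnus and Wei-Norman expansions~\cite{Mag54,WeiNor63,Bla09}. The broadest result we know is Ferialdi's General Ordering Theorem~\cite{Fer23}. It admits any commutators, but it gives an open expression in which operator directional derivatives must be applied iteratively. It concerns monomial orderings and those reducible to them, and it treats neither fermionic signs nor convergence. As for the orderings, phase-space kernels describe a large class of them for canonical operators~\cite{Coh66,AgaWol70}, and Eq.~\eqref{GWT} corresponds to Gaussian kernels. This leaves open which weighted sums of permutations have such kernels. Di\'osi remarked that the GWT seems to be confined to monomial orderings, possibly of split operators~\cite{Dio18}.

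In this paper we give a closed reordering formula for arbitrary operators and for an ordering $\Oc$ with arbitrary weights $w$. When the weights factorize, in a sense defined below, the formula becomes
\beq\label{NWT}
\begin{split}
\Oc[F(\phio)]&=\Oc'\big[e^{\Gamma}F(\phio)\big]\,,\\
\Gamma&=\sum_{n\ge2}\ \sum_{\alpha_1\dots\alpha_n}\Co_{\alpha_1\dots\alpha_n}\partial_{\alpha_n}\dots\partial_{\alpha_1}\,,
\end{split}
\eeq
where $\Co_{\alpha_1\dots\alpha_n}$ is the weight $w(\alpha_1\dots\alpha_n)$ times \emph{one} nested (anti)commutator. We call Eq.~\eqref{NWT} the Nested Wick's Theorem (NWT). We show that factorization is also necessary, and we bound the error made by truncating $\Gamma$. We then prove two converse theorems for a \emph{fixed} family of operators. The second one turns Di\'osi's remark into a theorem.

Some ingredients are known. Orderings defined by time densities go back to Feynman~\cite{Fey51} and to Jefferies and Johnson~\cite{JefJoh01}. Our factorization condition is the shuffle relation of Ree's theorem on Lie series~\cite{Ree58,Reu93}. For factorizing weights, the generating form of the NWT can also be deduced from the generalized Dynkin identity of Menous and Patras~\cite{MenPat13}. The converse theorems use the limit theory of random words~\cite{ChoEva17,Ger17,HKP20}, and we reprove the part of it that we need.

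Sections II and III set up orderings and contractions. The NWT is proven by induction in Sec.~IV and extended to fermions in Sec.~V. Section VI contains the converse theorems, Sec.~VII gives examples, and Sec.~VIII concludes.

\section{Operator orderings}
Let $\phio_\alpha$, $\alpha=1,\dots,m$, belong to a complex associative algebra with unit. No commutation relation is assumed. Permutations carry no sign until Sec.~V. For a string of labels $u=\alpha_1\dots\alpha_n$ we write $|u|=n$, $\phio_u=\phio_{\alpha_1}\dots\phio_{\alpha_n}$, and likewise $\lambda_u$ for a product of c-numbers $\lambda_\alpha$.

An ordering assigns a complex weight $w(u)$ to each string, and acts as
\beq\label{Ord}
\Oc[\phio_{\alpha_1}\dots\phio_{\alpha_n}]=\sum_p w(\alpha_{p_1}\dots\alpha_{p_n})\,\phio_{\alpha_{p_1}}\dots\phio_{\alpha_{p_n}}.
\eeq
Here $p$ runs over all permutations, and the $n!$ weights must add up to one. We call $\Oc$ \emph{positive} if $w\ge0$, as is assumed in~\cite{Dio18}. With $\lambda\cdot\phio=\sum_\alpha\lambda_\alpha\phio_\alpha$, and weight one for the empty string,
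\beq\label{gen}
\Oc[e^{\lambda\cdot\phio}]=\sum_u w(u)\lambda_u\phio_u\,.
\eeq
Exponentials are formal power series in $\lambda$ unless norms are mentioned.

A \emph{shuffle} of the strings $u_1,\dots,u_k$ is a way of interleaving them that keeps the internal order of each. The \emph{joint weight} $w(u_1|\dots|u_k)$ is the sum of $w$ over all shuffles. For instance,
\beq
w(\alpha\beta|\gamma)=w(\alpha\beta\gamma)+w(\alpha\gamma\beta)+w(\gamma\alpha\beta)\,.
\eeq
We say that $\Oc$ \emph{factorizes} if
\beq\label{fact}
w(u|v)=w(u)w(v)
\eeq
for all strings $u,v$. By iteration, $w(u_1|\dots|u_k)=\prod_jw(u_j)$. We call $\Oc$ \emph{consistent} if Eq.~\eqref{fact} holds whenever $|v|=1$. This weaker property says that an additional factor does not affect the relative order of the others. It is preserved by averaging over orderings.

To see the meaning of Eq.~\eqref{fact}, let $\phio_\alpha=\hat a_\alpha+\hat b_\alpha$, where every $\hat a$ commutes with every $\hat b$. Then Eq.~\eqref{gen} becomes $\sum_{u,v}w(u|v)\lambda_u\lambda_v\hat a_u\hat b_v$. In the absence of further relations the products $\hat a_u\hat b_v$ are linearly independent. Therefore $\Oc$ factorizes if and only if
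\beq\label{cluster}
\Oc[e^{\lambda\cdot(\hat a+\hat b)}]=\Oc[e^{\lambda\cdot\hat a}]\,\Oc[e^{\lambda\cdot\hat b}]
\eeq
for every pair of independent subsystems.

The second ordering $\Oc'$ will be a \emph{path ordering}~\cite{Fey51,Dio18}. Each operator is written as $\phio_\alpha=\int_0^1\phio_\alpha(t)dt$, where the \emph{profile} $\phio_\alpha(t)$ is a finite combination of fixed operators with integrable coefficients. We set
\beq\label{path}
\Oc'[\phio_{\alpha_1}\dots\phio_{\alpha_n}]=\int\Tc[\phio_{\alpha_1}(t_1)\dots\phio_{\alpha_n}(t_n)]\,d^nt\,,
\eeq
with later times placed on the left.

Scalar profiles $\phio_\alpha(t)=f_\alpha(t)\phio_\alpha$, with $\int_0^1f_\alpha=1$, give an ordering $\Oc_f$ of the type~\eqref{Ord}. Its weights are
\beq\label{wf}
w_f(\alpha_1\dots\alpha_n)=\int_{t_1>\dots>t_n}f_{\alpha_1}(t_1)\dots f_{\alpha_n}(t_n)\,d^nt\,.
\eeq
They factorize, because a product of two integration simplices splits into one simplex for each shuffle. If all $f_\alpha\ge0$ we call $\Oc_f$ a \emph{Feynman ordering}~\cite{JefJoh01}: each factor draws an independent random time, and the product is time ordered. The choice $f_\alpha=1$ gives $\Wc$, while densities on disjoint intervals give the monomial orderings.

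Operator-valued profiles cover the setting of~\cite{FerDio21,Fer23}, where $\phio_\alpha=\sum_k\Lc_{\alpha k}\vphio_k$ and $\Oc'$ is a monomial ordering of the $\vphio_k$. It suffices to take $\phio_\alpha(t)=\sum_k\Lc_{\alpha k}f_k(t)\vphio_k$, with the $f_k$ on disjoint intervals.

\section{Contractions}
Let $\Phio_\alpha(t)=\int_0^t\phio_\alpha(s)ds$ be the part of $\phio_\alpha$ that $\Oc'$ places to the right of the time $t$. For $u=\alpha_1\dots\alpha_n$ we define
\beq\label{L}
\Lo_u(t)=[\Phio_{\alpha_1}(t),[\dots,[\Phio_{\alpha_{n-1}}(t),\phio_{\alpha_n}(t)]\dots]]\,,
\eeq
with $\Lo_\alpha(t)=\phio_\alpha(t)$. The \emph{contraction} of the string $u$ is
\beq\label{C}
\Co_u(t)=w(u)\,\Lo_u(t)\,.
\eeq
Thus $\Oc$ enters only through one weight, and $\Oc'$ only through the profiles.

Inside $\Oc'$, each $\Lo_u$ or $\Co_u$ counts as a single factor. It has its own integration time in Eq.~\eqref{path}, and its profile is~\eqref{L} or~\eqref{C}. In Eq.~\eqref{NWT} one first computes $e^\Gamma F$, treating the $\phio_\alpha$ and the $\Co_u$ as independent commuting symbols, and then applies $\Oc'$. In particular $\partial_\alpha=\partial/\partial\phi_\alpha$ does not act on contractions, and the series is finite for polynomial $F$.

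The definition is simplest when $\Oc$ and $\Oc'$ are monomial orderings of the same operators and the labels in $u$ are distinct. Suppose that $u$ is $\Oc$-ordered and that $\Oc'$ moves its last label to the left of all the others. Then $\Co_u$ is the bare commutator $[\phio_{\alpha_1},[\dots,[\phio_{\alpha_{n-1}},\phio_{\alpha_n}]\dots]]$, and it takes the place of $\phio_{\alpha_n}$. In every other case $\Co_u=0$.

For $F=\phi_\alpha\phi_\beta$ the NWT gives
\beq\label{pair}
\int_0^1\big(\Co_{\alpha\beta}(t)+\Co_{\beta\alpha}(t)\big)dt=(\Oc-\Oc')\phio_\alpha\phio_\beta\,.
\eeq
If the profiles have c-number commutators, all longer contractions vanish and the pair contractions can be taken out of $\Tc$. The NWT then reduces to the GWT~\eqref{GWT}.

\section{Bosonic NWT}
By a \emph{list} we mean a non-empty sequence of distinct positions in a given product. As a subscript, or as an argument of $w$, a list stands for its string of labels.

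\medskip
\noindent\textbf{Theorem 1.} \emph{For any operators, any ordering $\Oc$ and any path ordering $\Oc'$,}
\begin{multline}\label{master}
\Oc[\phio_{\alpha_1}\dots\phio_{\alpha_n}]\\
=\sum_{\{u_1,\dots,u_k\}}w(u_1|\dots|u_k)\,\Oc'[\Lo_{u_1}\dots\Lo_{u_k}]\,,
\end{multline}
\emph{where the sum runs over the unordered families of lists that partition $\{1,\dots,n\}$. If $\Oc$ factorizes, the NWT~\eqref{NWT} holds with the contractions~\eqref{C}.}

\emph{Conversely, suppose that Eq.~\eqref{NWT} holds for all operators, with a fixed $\Oc'=\Oc_f$ and with each $\Co_u(t)$ any fixed linear combination of nested commutators. Then $\Oc$ factorizes.}
\medskip

We begin with the rule for pulling one operator to the left. For $S=\{i_1<\dots<i_r\}$ let $\ad_S\Bo=[\Ao_{i_1},[\dots,[\Ao_{i_r},\Bo]\dots]]$, with $\ad_\emptyset\Bo=\Bo$. Then
\beq\label{pull}
\Ao_1\dots\Ao_l\,\Bo=\sum_{S\subseteq\{1,\dots,l\}}(\ad_S\Bo)\prod_{i\notin S}\Ao_i\,,
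\eeq
where products are taken in increasing order of $i$. To prove it, expand $\Ao_2\dots\Ao_l\Bo$ by induction. In each term write $\Ao_1\Yo=[\Ao_1,\Yo]+\Yo\Ao_1$ for the leftmost factor $\Yo$. The two terms correspond to $1\in S$ and $1\notin S$.

Next, attach distinct times $t_1,\dots,t_n$ to arbitrary operators $\Ao_1,\dots,\Ao_n$. For a block $b\subseteq\{1,\dots,n\}$ with largest element $j$, put
\beq
\hat M_b=\prod_{i\in b\setminus\{j\}}\theta(t_j-t_i)\ \ad_{b\setminus\{j\}}\Ao_j\,,
\eeq
where $\theta$ is the step function, and give $\hat M_b$ the time $t_j$. We claim that
\beq\label{fixed}
\Ao_1\dots\Ao_n=\sum_{\{b_1,\dots,b_k\}}\Tc[\hat M_{b_1}\dots\hat M_{b_k}]\,,
\eeq
with the sum over all set partitions of $\{1,\dots,n\}$.

The claim is clear for $n\le1$. Assume it for fewer than $n$ factors, and let $t_j$ be the latest time. A term on the right can be non-zero only if $j$ is the largest element of its block. That block is then $S\cup\{j\}$ with $S\subseteq\{1,\dots,j-1\}$. Its step functions equal one, and $\Tc$ places it on the far left. By the induction hypothesis, the partitions of the remaining positions add up to the plain product of the remaining operators. The right side of Eq.~\eqref{fixed} is thus
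\beq
\sum_{S\subseteq\{1,\dots,j-1\}}(\ad_S\Ao_j)\prod_{i\notin S\cup\{j\}}\Ao_i\,,
\eeq
which equals $\Ao_1\dots\Ao_n$ by Eq.~\eqref{pull}. This completes the induction.

Now set $\Ao_i=\phio_{\alpha_i}(t_i)$ and integrate over all times; coinciding times have measure zero. If $i$ lies in a block with largest element $j\ne i$, then $t_i$ occurs only in $\theta(t_j-t_i)\phio_{\alpha_i}(t_i)$, whose integral is $\Phio_{\alpha_i}(t_j)$. Hence
\beq\label{plain}
\phio_{\alpha_1}\dots\phio_{\alpha_n}=\sum_{\{b_1,\dots,b_k\}}\Oc'[\Lo_{b_1}\dots\Lo_{b_k}]\,,
\eeq
where each block is listed in the order in which it occurs on the left. We apply this to every permuted product in Eq.~\eqref{Ord}. A family of lists arises from a permutation exactly when that permutation is one of its shuffles. Collecting the weights gives Eq.~\eqref{master}.

If $\Oc$ factorizes, the summand of Eq.~\eqref{master} is $\Oc'[\Co_{u_1}\dots\Co_{u_k}]$, with $\Co_\alpha=\phio_\alpha$ for lists of length one. On the other hand, $\Gamma$ acts on a monomial by choosing a list of at least two uncontracted factors, in all possible ways, and replacing it by its contraction. So $\Gamma^l/l!$ produces each unordered family of $l$ disjoint such lists once. This proves Eq.~\eqref{NWT}.

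For $F=e^{\lambda\cdot\phi}$, Eq.~\eqref{NWT} takes the generating form
\beq\label{expo}
\begin{split}
\Oc[e^{\lambda\cdot\phio}]&=\Tc\exp\int_0^1\sum_{n\ge1}\Ko_n(t)\,dt\,,\\
\Ko_n(t)&=\sum_{|u|=n}\lambda_u\Co_u(t)\,.
\end{split}
\eeq
Under the hypothesis of the converse, this equation holds with the given contractions. Insert $\phio_\alpha=\hat a_\alpha+\hat b_\alpha$ as in Sec.~II. Every nested commutator of the $\phio$'s is the sum of the same commutator of the $\hat a$'s and of the $\hat b$'s. The two parts of the exponent commute at all times, so the time-ordered exponential splits. This gives Eq.~\eqref{cluster}, and Theorem~1 is proven.

The BCH and Magnus series have in general a finite radius of convergence~\cite{Bla09}. The series in Eq.~\eqref{expo} has no such limitation.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\Oc$ be a Feynman ordering, and let the profiles of $\Oc'$ be bounded operators on a Hilbert space. Then Eq.~\eqref{expo} converges in norm for all $\lambda$. If the profiles are Hermitian and the $\lambda_\alpha$ are imaginary, then for every $n\ge1$}
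\begin{multline}\label{error}
\Big\|\Oc[e^{\lambda\cdot\phio}]-\Tc\exp\int_0^1\sum_{r=1}^n\Ko_r(t)\,dt\Big\|\\
\le\sum_{|u|=n+1}|\lambda_u|\int_0^1\|\Co_u(t)\|\,dt\,.
\end{multline}

Put $x_\alpha=|\lambda_\alpha|\int_0^1\|\phio_\alpha(t)\|dt$ and $x=\sum_\alpha x_\alpha$. The normalization of the weights gives $\sum_{|u|=n}w(u)x_u=x^n/n!$. Since $w\ge0$,
\beq
\int_0^1\|\Ko_n(t)\|\,dt\le\frac{2^{n-1}x^n}{n!}\,.
\eeq
The two sides of Eq.~\eqref{expo} are therefore dominated term by term by $e^x$ and $\exp[(e^{2x}-1)/2]$, which proves convergence.

For the bound we use an integral remainder, as in the theory of Trotter errors~\cite{Chi21}. Write $\Oc=\Oc_f$, fix $t$, and define the anti-Hermitian operators
\beq
\begin{split}
\hat P_s&=\sum_\alpha f_\alpha(s)\lambda_\alpha\Phio_\alpha(t)\,,\\
\hat Q_s&=\sum_\alpha f_\alpha(s)\lambda_\alpha\phio_\alpha(t)\,.
\end{split}
\eeq
By Eq.~\eqref{wf}, $\Ko_r(t)$ is the integral of $[\hat P_{s_1},[\dots,[\hat P_{s_{r-1}},\hat Q_{s_r}]\dots]]$ over $s_1>\dots>s_r$. In the sum over $r>n$, hold the innermost $n+1$ variables fixed. The outer commutators form the Dyson series for conjugation by the unitary $\hat V_s=\Tc\exp\int_s^1\hat P_{s'}ds'$. Thus
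\begin{multline}
\sum_{r>n}\Ko_r(t)=\int_{s_1>\dots>s_{n+1}}d^{n+1}s\\
\times\hat V_{s_1}[\hat P_{s_1},[\dots,[\hat P_{s_n},\hat Q_{s_{n+1}}]\dots]]\hat V_{s_1}^\dag\,.
\end{multline}
Because $f_\alpha\ge0$, its norm is at most $\sum_{|u|=n+1}|\lambda_u|\,\|\Co_u(t)\|$. Two unitary evolutions differ by at most the integrated norm of the difference of their generators, and Eq.~\eqref{error} follows.

In the NWT a contraction stays at the time of its last entry. One may prefer to decompose the contractions and to order their components afresh. This can be done for any two factorizing orderings, as a formal series. Let the $\phio_\alpha$ lie in a Lie algebra of operators, and let $R_k$ be finitely many linear maps on it with $\sum_kR_k=1$. For factorizing weights $w'$ on the labels $k$, define $\Oc''[e^{\Zo}]=\sum w'(k_1\dots k_r)(R_{k_1}\Zo)\dots(R_{k_r}\Zo)$. Then $\Oc[e^{\lambda\cdot\phio}]=\Oc''[e^{\Zo}]$, where $\Zo=\sum_{n\ge1}\Zo_n$ and
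\begin{multline}\label{rec}
n\Zo_n=\sum_{u=\alpha_1\dots\alpha_n}w(u)\lambda_u[\phio_{\alpha_1},[\dots,\phio_{\alpha_n}]]\\
-\sum_{r\ge2}\ \sum_{n_1+\dots+n_r=n}\ \sum_{k_1\dots k_r}n_r\,w'(k_1\dots k_r)\\
\times[R_{k_1}\Zo_{n_1},[\dots,R_{k_r}\Zo_{n_r}]]\,.
\end{multline}
Indeed, apply Eq.~\eqref{expo} to $\Oc$ with constant profiles. Apply it also to the weights $w'$ and the operators $R_k\Zo$, with profiles $\sum_nnt^{n-1}R_k\Zo_n$. Equation~\eqref{rec} states that the coefficients of $t^{n-1}$ in the two exponents agree. Symmetric weights $w'$ give expansions of the BCH and Magnus type. Monomial $w'$, with $R_k$ the projections on a basis, give those of the Wei-Norman type.

\section{Fermionic NWT}
We now show that Eqs.~\eqref{NWT} and~\eqref{master} also hold with fermionic signs. Declare each label even or odd. Let $\epsilon_{\alpha\beta}=-1$ if both labels are odd, and $\epsilon_{\alpha\beta}=1$ otherwise. The operators are still arbitrary.

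For a given product, introduce one auxiliary variable $\eta_i$ for each factor. These commute with all operators and are subject only to
\beq
\eta_j\eta_i=\epsilon_{\alpha_i\alpha_j}\eta_i\eta_j\qquad(i\ne j)\,.
\eeq
The sign of a permutation is defined by $\eta_{p_1}\dots\eta_{p_n}=\epsilon(p)\,\eta_1\dots\eta_n$. The fermionic version of Eq.~\eqref{Ord} has the extra factor $\epsilon(p)$. The same rule applies to $\Tc$, with $\Lo_u$ moved as the group of factors in $u$. If $\Ao$ and $\Bo$ are built from disjoint lists $u$ and $v$, their bracket in Eq.~\eqref{L} becomes
\beq
[\Ao,\Bo]_\epsilon=\Ao\Bo-\Big(\prod_{i\in u,\,j\in v}\epsilon_{\alpha_i\alpha_j}\Big)\Bo\Ao\,.
\eeq
This is an anticommutator when both lists are odd, and a commutator otherwise.

The proof of Eq.~\eqref{master} never used that factors with equal labels are equal operators. We may therefore apply it to the operators $\eta_i\phio_{\alpha_i}$. Since $[\eta_u\Ao,\eta_v\Bo]=\eta_u\eta_v[\Ao,\Bo]_\epsilon$, each nested commutator becomes $\eta_u$ times the fermionic $\Lo_u$. Comparing the coefficients of $\eta_1\dots\eta_n$, we obtain
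\begin{multline}\label{masterF}
\Oc[\phio_{\alpha_1}\dots\phio_{\alpha_n}]=\sum_{\{u_1,\dots,u_k\}}\epsilon(u_1\dots u_k)\\
\times w(u_1|\dots|u_k)\,\Oc'[\Lo_{u_1}\dots\Lo_{u_k}]\,,
\end{multline}
where $u_1\dots u_k$ is the permutation obtained by joining the lists.

To exponentiate, treat odd $\phio_\alpha$ and odd $\Co_u$ as Grassmann symbols, and the corresponding $\partial_\alpha$ as left derivatives. As a symbol, the original monomial equals $\epsilon(u_1\dots u_k)\phi_{u_1}\dots\phi_{u_k}$. Each term of $\Gamma$ is even, and its derivatives stand in reversed order. It thus replaces a group $\phi_{u_j}$ by $\Co_{u_j}$ without any further sign. For factorizing weights, Eq.~\eqref{masterF} is consequently the NWT~\eqref{NWT}, for any mixture of even and odd operators.

The derivation of Eq.~\eqref{masterF} needs only $\epsilon_{\alpha\beta}\epsilon_{\beta\alpha}=1$. That equation therefore holds for anyonic phases and $q$-commutators as well.

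\section{Converse theorems}
The converse in Theorem~1 concerns identities valid for all operators at once. A non-factorizing ordering may still obey Wick's theorem on one particular family. We now show that, for positive orderings and under the hypotheses stated below, this happens only if the ordering acts on that family as a Feynman ordering.

A positive ordering arranges the factors of $\prod_\alpha\phio_\alpha^N$ at random, with the weights as probabilities. Divide $[0,1]$ into $mN$ equal cells and fill them with the arranged factors, the leftmost factor taking the latest cell. Let $f^N_\alpha=m$ on the cells with label $\alpha$, and zero elsewhere. Then $f^N$ is a random element of
\beq
\Kc=\Big\{(f_\alpha):\ 0\le f_\alpha\le m,\ \int_0^1f_\alpha\,dt=1\Big\}\,,
\eeq
which we endow with the weak topology of $L^2$. We denote the average over arrangements by $\Ex$.

\medskip
\noindent\textbf{Lemma.} \emph{Each $w_f(u)$ is continuous on $\Kc$. Along a subsequence, the laws of $f^N$ converge to a probability measure $\nu$ on $\Kc$. If $\Oc$ is also consistent, then}
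\beq\label{mix}
w(u)=\int w_f(u)\,d\nu(f)\quad\text{\emph{for all} }u\,.
\eeq

This representation is due to Choi and Evans for two labels~\cite{ChoEva17}; see also~\cite{Ger17,HKP20}. A proof is given in the Appendix. If $\Oc$ factorizes, then $\int w_f(u)^2d\nu=w(u|u)=w(u)^2$, so $w=w_f$ on the support of $\nu$. This is the ergodic case of the representation, and it shows that Theorem~2 covers all positive factorizing orderings.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let the $\phio_\alpha$ be Hermitian operators, possibly unbounded, on a common invariant domain. For a positive consistent bosonic ordering $\Oc$, the following are equivalent.}

(i) \emph{Equation~\eqref{NWT} holds for these operators, for some path ordering with Hermitian profiles and some contractions such that $i^{|u|}\Co_u(t)$ is anti-Hermitian.}

(ii) \emph{The series $\Uo=\Oc[e^{ix\cdot\phio}]$, with $x$ real, satisfies $\Uo^\dag\Uo=1$.}

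(iii) \emph{There is a Feynman ordering with $\Oc[F(\phio)]=\Oc_f[F(\phio)]$ for every polynomial $F$.}
\medskip

The condition on $\Co_u$ in (i) is met by every real combination of nested commutators of $|u|$ Hermitian operators. Hence (iii) implies (i), by Theorem~1. If (i) holds, Eq.~\eqref{expo} expresses $\Uo$ as a time-ordered exponential with an anti-Hermitian generator, and (ii) follows.

Assume (ii). By the Lemma, $\Uo=\int\Uo_f\,d\nu$, where each $\Uo_f=\Oc_f[e^{ix\cdot\phio}]$ is a unitary series. Therefore
\beq\label{var}
\int(\Uo_f-\Uo)^\dag(\Uo_f-\Uo)\,d\nu=1-\Uo^\dag\Uo=0\,.
\eeq
Let $\hat\Delta_n(f)$ be the part of $\Uo_f-\Uo$ of degree $n$ in $x$, so that $\hat\Delta_0=0$. Suppose that $\hat\Delta_j$ vanishes on the support of $\nu$ for all $j<n$. The part of Eq.~\eqref{var} of degree $2n$ then gives $\int\|\hat\Delta_n(f)\psi\|^2d\nu=0$, for every real $x$ and every vector $\psi$ in the domain. The integrand is continuous in $f$, so $\hat\Delta_n$ also vanishes on the support. By induction, any $f$ in the support satisfies (iii). Theorem~3 is proven.

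For c-number commutators the conclusion is stronger, and Hermiticity is not needed. We take $\Oc'=\Wc$. This loses no generality, since the GWT relates $\Wc$ to every path ordering whose profiles have c-number commutators. We call the $\phio_\alpha$ \emph{independent} if their $\Wc$-ordered monomials are linearly independent. This is the case for linearly independent combinations of positions and momenta.

\medskip
\noindent\textbf{Theorem 4.} \emph{Let $[\phio_\alpha,\phio_\beta]=\omega_{\alpha\beta}\in\mathbb{C}$, and let $\Oc$ be a positive ordering. Assume that the operators are independent, or that $\Oc$ is consistent. Then the GWT holds between $\Oc$ and $\Wc$ if and only if}
\beq\label{split}
\Oc[e^{\lambda\cdot\phio}]=\prod_{j=1}^{M}e^{\tau_j\lambda_{\beta_j}\phio_{\beta_j}}\,,\qquad M\le m^2\,,
\eeq
\emph{for some labels $\beta_j$ and numbers $\tau_j>0$ that add up to one for each label. If $\Oc$ is consistent, the GWT holds for all $F$ as soon as it holds for the monomials $\phi_\alpha^2\phi_\beta^2$.}
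\medskip

By Theorem~1, every Feynman ordering obeys the GWT with the contraction
\beq\label{Cf}
\Cc^f_{\alpha\beta}=\Big(w_f(\alpha\beta)-\half\Big)\omega_{\alpha\beta}\,.
\eeq
The product~\eqref{split} generates a Feynman ordering, so it is sufficient. For necessity we first find $f$ with $\Cc^f=\Cc$. When $\omega_{\alpha\beta}=0$, and in particular when $\alpha=\beta$, both contractions vanish. We thus consider a pair with $\omega_{\alpha\beta}\ne0$.

Suppose that $\Oc$ is consistent. By Eq.~\eqref{mix}, $\Cc=\int\Cc^fd\nu$ and
\begin{multline}
\Oc[\phio_\alpha^2\phio_\beta^2]=\Wc[\phio_\alpha^2\phio_\beta^2]+4\,\Cc_{\alpha\beta}\Wc[\phio_\alpha\phio_\beta]\\
+2\int(\Cc^f_{\alpha\beta})^2d\nu\,.
\end{multline}
The GWT predicts $2\,\Cc_{\alpha\beta}^2$ for the last term. The discrepancy is
\beq\label{fourth}
2\,\omega_{\alpha\beta}^2\,\mathrm{Var}_\nu\,w_f(\alpha\beta)\,.
\eeq
If it vanishes for all pairs, then $\Cc^f=\Cc$ on the support of $\nu$. The GWT then holds for all $F$ by Eq.~\eqref{mix}, which proves the last statement.

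Suppose instead that the operators are independent and that the GWT holds. In the random arrangement of $F=\prod_\gamma\phi_\gamma^N$, set $\sigma_{ij}=1$ if the $i$th copy of $\phio_\alpha$ lies to the left of the $j$th copy of $\phio_\beta$, and $\sigma_{ij}=-1$ otherwise. Expand each arrangement by Eq.~\eqref{plain} with constant profiles. Only blocks of one or two factors contribute, and the pair $(i,j)$ gives the c-number $\half\sigma_{ij}\omega_{\alpha\beta}$.

Compare the result with Eq.~\eqref{GWT} on two $\Wc$-ordered monomials: the one that has lost one $\phi_\alpha$ and one $\phi_\beta$, and the one that has lost two of each. With $c=2\,\Cc_{\alpha\beta}/\omega_{\alpha\beta}$, independence gives
\beq
\begin{split}
\sum_{i,j}\Ex\,\sigma_{ij}&=N^2c\,,\\
\sum_{i\ne k,\ j\ne l}\Ex\,\sigma_{ij}\sigma_{kl}&=N^2(N-1)^2c^2\,.
\end{split}
\eeq
In particular $c$ is real. The variable
\beq
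\bar\sigma=\frac{1}{N^2}\sum_{i,j}\sigma_{ij}=2w_{f^N}(\alpha\beta)-1
\eeq
has mean $c$. At most a fraction $2/N$ of the terms in $\bar\sigma^2$ have $i=k$ or $j=l$, so $\Ex(\bar\sigma-c)^2\le2/N$. Passing to the limit, we find again that $\Cc^f=\Cc$ on the support of $\nu$.

It remains to reproduce the numbers $w_f(\alpha\beta)$ with finitely many factors. They equal $\Pr(T_\alpha>T_\beta)$ for independent times with densities $f_\alpha$. We make these times discrete one after another. For a given $\alpha$, the probabilities involving $T_\alpha$ are the components of the mean of $v(T_\alpha)$, where
\beq
v(t)=\big(\Pr(T_\beta<t)\big)_{\beta\ne\alpha}\in\mathbb{R}^{m-1}\,.
\eeq
The mean of a bounded random vector lies in the convex hull of its values on any set of probability one. By Carath\'eodory's theorem, we can thus replace the law of $T_\alpha$ by at most $m$ atoms, distinct from all earlier ones, without changing this mean. Ties keep probability zero, so all pair probabilities are preserved.

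After $m$ steps there are at most $m^2$ atoms. Listed by decreasing time, their labels $\beta_j$ and masses $\tau_j$ define a product of the form~\eqref{split}. It obeys the GWT with the contraction $\Cc$, and hence it equals $\Oc[e^{\lambda\cdot\phio}]$. Theorem~4 is proven.

Equation~\eqref{split} is a monomial ordering of finitely many copies of the operators, so the theorem confirms Di\'osi's remark~\cite{Dio18}.

The bound $m^2$ is optimal up to a factor of two when no two operators commute. To see this, divide $[0,1]$ into $J=m(m-1)/2$ intervals, one for each pair, and give every label the mass $1/J$ in each. In the interval of the pair $\alpha,\beta$, put these two labels in the middle third with arbitrary densities. Spread all other labels uniformly over the outer thirds. The $J$ pair weights then vary independently and fill a cube. A product of $M$ factors has finitely many label patterns and $M-m$ free parameters. Some of these orderings therefore require $M\ge m(m+1)/2$.

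The GWT has the same form for bosons and fermions, but the fourth-order test has no fermionic analogue. Take $k\ge2$ canonical fermionic modes. Order mode $j$ normally if $\sigma_j=1$ and anti-normally if $\sigma_j=-1$, so that $\hat\psi_j^\dag\hat\psi_j$ is mapped to $\Wc[\hat\psi_j^\dag\hat\psi_j]+\sigma_j/2$. Average uniformly over the signs with $\prod_j\sigma_j=1$. This ordering is positive and consistent. Any $k-1$ of the signs are independent, so it agrees with $\Wc$ below degree $2k$ and has zero contraction. On $\prod_j\hat\psi_j^\dag\hat\psi_j$, however, it differs from $\Wc$ by $2^{-k}$.

\section{Examples}
We first consider fermions whose anticommutators are operators. The Hubbard operators $\co_\sigma=|0\rangle\langle\sigma|$~\cite{Hub65} describe a site on which double occupancy is forbidden. Let $\Oc$ put the $\co$'s to the left of the $\co^\dag$'s, and let $\Oc'$ do the opposite, with the same order inside each group. The contractions are
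\beq
\begin{split}
\{\co_\sigma,\co_\tau^\dag\}&=\delta_{\sigma\tau}|0\rangle\langle0|+|\tau\rangle\langle\sigma|\,,\\
[\co_\rho,\{\co_\sigma,\co_\tau^\dag\}]&=\delta_{\rho\tau}\co_\sigma-\delta_{\sigma\tau}\co_\rho\,.
\end{split}
\eeq
Longer ones vanish because $\co_\rho\co_\sigma=0$, so $\Gamma$ stops at third order. For instance,
\begin{multline}
\co_\rho\co_\sigma\co_\tau^\dag=\co_\tau^\dag\co_\rho\co_\sigma+\{\co_\sigma,\co_\tau^\dag\}\co_\rho-\{\co_\rho,\co_\tau^\dag\}\co_\sigma\\
+[\co_\rho,\{\co_\sigma,\co_\tau^\dag\}]\,.
\end{multline}
The left side is zero. The pair contractions give $\delta_{\sigma\tau}\co_\rho-\delta_{\rho\tau}\co_\sigma$, which the triple contraction cancels.

Next let $\Oc$ put $\Xo$ to the left of $\Yo$, and let $\Oc'=\Wc$. The only strings that give non-zero commutators are $X^rY$, of weight $1/r!$. Equation~\eqref{expo} becomes the familiar interaction-picture identity
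\beq
e^{\Xo}e^{\Yo}=\Tc\exp\int_0^1\big(\Xo+e^{t\Xo}\Yo e^{-t\Xo}\big)dt\,.
\eeq
The recursion~\eqref{rec} gives the BCH terms $\Zo_2=\half[\Xo,\Yo]$ and $\Zo_3=\frac{1}{12}[\Xo-\Yo,[\Xo,\Yo]]$. For anti-Hermitian $\Xo,\Yo$ and $n=1$, the right side of Eq.~\eqref{error} is $\half\|[\Xo,\Yo]\|$. This is the exact error to leading order, so the constant in that bound cannot be lowered.

Theorem~2 also controls the use of pair contractions for nearly bosonic operators. For a spin $S$, let $\phio_1=\hat S_x/\sqrt S$ and $\phio_2=\hat S_y/\sqrt S$. Every double commutator has norm at most $1/\sqrt S$. For imaginary $\lambda$ and any two Feynman orderings, keeping only the (operator-valued) pair contractions therefore causes an error of at most
\beq
\frac{(|\lambda_1|+|\lambda_2|)^3}{6\sqrt S}\,.
\eeq
This holds in operator norm, although $\|\phio_\alpha\|=\sqrt S$ grows with the spin.

The Born-Jordan ordering~\cite{BorJor25,Coh66} is generated by the uniform average of $e^{\tau\lambda\hat q}e^{\mu\hat p}e^{(1-\tau)\lambda\hat q}$ over $\tau\in[0,1]$. Here $w_f(qp)=\tau$ has variance $1/12$. Equation~\eqref{fourth} gives the known difference $-\hbar^2/6$ from the symmetric ordering of $q^2p^2$, and the GWT fails. Equation~\eqref{master} still applies, for any two operators in place of $\hat q,\hat p$. Its joint weights are the averages over $\tau$ of $\prod_jw_f(u_j)$.

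Finally, Theorem~4 restricts the contractions that can occur. Take three independent bosonic operators, no two of which commute, and a positive ordering with
\beq
w(12)=w(23)=w(31)=p\,.
\eeq
For three independent random variables, the smallest of $\Pr(T_1>T_2)$, $\Pr(T_2>T_3)$ and $\Pr(T_3>T_1)$ is at most $(\sqrt5-1)/2$~\cite{Try61}. The GWT thus requires
\beq
p\le\frac{\sqrt5-1}{2}\,.
\eeq
The limit is attained. With $\Xo_\alpha=\lambda_\alpha\phio_\alpha$, the product
\beq
e^{(1-p)\Xo_3}e^{p\Xo_1}e^{\Xo_2}e^{p\Xo_3}e^{(1-p)\Xo_1}
\eeq
has pair weights $p$, $p$ and $1-p^2$, which coincide at this value. The equal mixture of the three cyclic orders has $p=2/3$ instead. No choice of non-negative weights for the longer products can make these pair weights compatible with the GWT.

\section{Conclusions}
Wick's theorem keeps its exponential form for arbitrary operators, with bosonic or fermionic signs, once longer contractions are included. Each of them is a weight times a single nested bracket. The orderings for which this form holds universally are those that factorize over independent subsystems, and all the others obey the closed formula~\eqref{master}. For positive factorizing orderings of bounded operators the expansion always converges, with an explicit error bound in the unitary case.

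We have also determined which positive orderings of independent bosonic operators obey the GWT. They are the monomial orderings of at most $m^2$ copies of the operators. Two questions remain open: whether consistency can be dropped from Theorem~3, and how to describe the positive orderings that obey the GWT for a fixed family of fermions.

\section*{Appendix}
Here we prove the Lemma of Sec.~VI. The set $\Kc$ is bounded, closed and convex in a separable Hilbert space. It is therefore compact and metrizable in the weak topology, and any sequence of probability measures on it has a convergent subsequence.

For continuity, define $I_\emptyset=1$ and
\beq
I_{\alpha u}(t)=\int_0^tf_\alpha(s)I_u(s)\,ds\,,
\eeq
so that $0\le I_u\le1$ and $w_f(u)=I_u(1)$. Let $f^{(j)}\to f$ weakly, and assume that $I^{(j)}_u\to I_u$ uniformly. Then $I^{(j)}_{\alpha u}\to I_{\alpha u}$ pointwise. These functions share the Lipschitz constant $m$, so the convergence is uniform. Induction on $|u|$ shows that $w_f(u)$ is continuous.

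Now fix $u$ with $|u|=n\le N$. Drawing a time from $f^N_\alpha$ amounts to choosing uniformly one of the $N$ copies of $\phio_\alpha$, and then a point of its cell. Do this independently for each entry of $u$. The probability that the times decrease along $u$ is $\Ex\,w_{f^N}(u)$.

Some copy is chosen twice with probability at most $n^2/N$. For any choice of distinct copies, the probability that the random arrangement puts them in the order $u$ is $w(u|\gamma_1|\dots|\gamma_l)$, where the $\gamma_i$ are the labels of the remaining factors. For a consistent ordering these labels can be removed one at a time, which leaves $w(u)$. Hence
\beq
\big|\Ex\,w_{f^N}(u)-w(u)\big|\le\frac{n^2}{N}\,,
\eeq
and the limit along the subsequence gives Eq.~\eqref{mix}.

\end{document}
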